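\documentclass[reqno,11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{que}{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}

\title{Collinear triples and the constant in the Szemer\'edi--Trotter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finite subset of the complex plane satisfies the Szemer\'edi--Trotter theorem with leading constant $3/2$, on logarithmic average over the number of lines. We also show that $n$ points with at most $K\le\sqrt n$ on a line span at most $\frac12n^2\log K+O(n^2)$ collinear triples. By the example of the square grid, these constants cannot be improved by factors larger than $\zeta(2)^{1/3}<1.19$ and $\zeta(2)$ respectively.
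\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Szemer\'edi and Trotter \cite{ST} proved that $n$ points and $m$ lines in $\R^2$ have at most
\begin{equation}\label{ST}
c\,(mn)^{2/3}+O(m+n)
\end{equation}
incidences, for some absolute constant $c$. T\'oth \cite{To} and Zahl \cite{Za} extended this to $\C^2$. The exponents are optimal, but the best value of $c$ is not known (see \cite{BST,SoT}). This leaves the following problem.

\begin{que}\label{Q1}
How small can the constant $c$ in \eqref{ST} be taken?
\end{que}

Over $\R$, Sz\'ekely's proof \cite{Sz} reduces the matter to the crossing lemma. In this way the value $2.57$ was obtained by Pach and T\'oth \cite{PT}, the value $2.5$ by Pach, Radoi\v{c}i\'c, Tardos and T\'oth \cite{PRTT}, and the value $2.44$ by Ackerman \cite{Ac}. Algebraic proofs were recently found by Lewko \cite{Le} and by Miao and Xie \cite{MX}. In characteristic zero the first gives $c=3$. The second, as optimised by Yu \cite{Yu}, shows that at most $16n^2/r^3+44n/r$ lines contain $r$ or more of the points. In the other direction, Balko, Sheffer and Tang \cite{BST}, correcting a computation in \cite{PT}, showed that the square grid forces
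$$c\ge\frac32\left(\frac{6}{\pi^2}\right)^{1/3}\approx1.27.$$

Given a finite set of points $P$, write $\I(P,m)$ for the largest number of incidences between $P$ and a set of $m$ lines. If $|P|=n$, the first term of \eqref{ST} is the main one in the range $\sqrt n\le m\le n^2$. Our first result says that in every part of this range the constant is at most $3/2$ on average.

\begin{teo}\label{main}
Let $P$ be a set of $n$ points in $\C^2$ and let $\sqrt n\le m_0\le m_1\le n^2$ be integers. Then
$$\sum_{m=m_0}^{m_1}\frac1m\cdot\frac{\I(P,m)}{(mn)^{2/3}}\le\frac32\log\frac{m_1}{m_0}+O(1).$$
\end{teo}

The implicit constant is absolute. In particular, the interval $[m_0,m_1]$ contains some $m$ with
$$\I(P,m)\le\left(\frac32+O\left(\frac1{\log(2m_1/m_0)}\right)\right)(mn)^{2/3}.$$
The square grid attains its constant $1.27$ simultaneously for all $m$ away from the ends of the range (Proposition \ref{grid}). Theorem \ref{main} shows that no construction with this feature can exceed $3/2$.

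This falls short of a complete answer to Question \ref{Q1} in two respects. We do not prove the bound $3/2$ for each individual $m$. Also, for the averaged problem, a factor of $\zeta(2)^{1/3}\approx1.18$ remains between our bound and the grid.

\subsection{Collinear triples}

A standard consequence of \eqref{ST} is that $n$ points with at most $K\le\sqrt n$ on a line span $O(n^2\log K)$ collinear triples. Here too one can ask for the constant.

\begin{que}\label{Q2}
How many collinear triples can such a set have, to leading order?
\end{que}

Summing \eqref{ST} over all scales gives the leading constant $4c^3/27$, which is about $2.15$ with Ackerman's value of $c$. The square grid, for which $K=\sqrt n$, has $\frac3{\pi^2}n^2\log K+O(n^2)$ collinear triples by a theorem of Guy and Kelly \cite{GuK}.

Write $k(\ell)=|P\cap\ell|$. Theorem \ref{main} will be deduced from the following estimate for the third moment of $k(\ell)$.

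\begin{teo}\label{moment}
Let $P$ be a set of $n$ points in $\C^2$ and let $1\le K_0\le K_1\le\sqrt n$ be real numbers. Then
$$\sum_{\ell\,:\,K_0<k(\ell)\le K_1}k(\ell)^3\le3n^2\log\frac{K_1}{K_0}+O(n^2).$$
\end{teo}

Taking $K_0=1$, we answer Question \ref{Q2} for $K=\sqrt n$ up to a factor of $\zeta(2)$.

\begin{coro}\label{triples}
A set of $n$ points in $\C^2$ with at most $K\le\sqrt n$ on any line spans at most $\frac12n^2\log K+O(n^2)$ collinear triples.
\end{coro}

No line contains more than $|A|$ points of a Cartesian product $A\times A$. Hence, for every finite $A\subseteq\C$, the equation
$$(a_1-a_2)(b_1-b_3)=(a_1-a_3)(b_1-b_2)$$
has at most $3|A|^4\log|A|+O(|A|^4)$ solutions in $A$. For an arithmetic progression the leading constant is $18/\pi^2\approx1.82$.

All these results hold over any field of characteristic zero, since a finitely generated field of characteristic zero embeds in $\C$.

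\subsection{Overview of the method}

The algebraic part of the proof deals with sets that are not concentrated on curves. It gives the following inequality.

\begin{prop}\label{key}
Let $a>0$ and $e>1$ be real numbers. Let $P\subseteq\C^2$ be a finite set with $|P|\le2a(e-1)$, and suppose that $|P\cap C|\le a\deg(C)$ for every algebraic curve $C\subseteq\C^2$. Then
$$\sum_{\ell\,:\,k(\ell)>e}\frac{(k(\ell)-e)^3}{k(\ell)}\le\frac32\,a|P|.$$
\end{prop}

To prove it we attach a large multiplicity to each point of $P$ and form a module $\Qc$ of finite length over the coordinate ring of the dual plane. Each rich line accounts for a definite part of this length. The total length is bounded in terms of a single interpolation problem, which involves polynomials of small degree along a generic direction. We solve that problem with a nearly optimal constant by differentiating any obstructing curve with respect to the direction.

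Several ingredients here are borrowed. Adjoining the slope of a line as a third variable, and applying B\'ezout's theorem to a polynomial and one of its derivatives, are the basis of \cite{Le,MX}. The module $\Qc$ is an affine version, for multiple points, of the direct image construction used by Faenzi and Vall\`es \cite{FV} for line arrangements. The link between that construction and curves with a general multiple point appears there and in \cite{CHMN}. Differentiating a moving curve to bound its multiplicities is a technique of Ein and Lazarsfeld \cite{EL} and Xu \cite{Xu}.

Suppose for a moment that Proposition \ref{key} applied with $a=n/(2(e-1))$ for every $e\in[K_0,K_1]$. Since $\int_0^k(k-e)^3k^{-1}\,de=k^3/4$, integrating in $e$ would give Theorem \ref{moment}. For a general set we must first discard the points on a curve where $P$ is too concentrated, and B\'ezout's theorem controls what each line loses. Pruning of this kind is familiar from the work of Guth and Katz \cite{GK}, and we measure concentration per unit of degree as Walsh does in \cite{Wa}.

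For a given $e$, the discarded curve may have degree $\delta_e$ comparable to $e$, which would spoil the constant. However, we can choose these curves so that
$$\int_1^\infty\frac{\delta_e}{e}\,\frac{de}{e}\le2.$$
Their total cost over all scales is then only $O(n^2)$.

\subsection{Organisation of the paper}

Section \ref{S2} lists the standard facts we use. In Section \ref{S3} we solve the interpolation problem, and in Section \ref{S4} we use it to prove Proposition \ref{key}. Theorem \ref{moment} is proved in Section \ref{S5}. In Section \ref{S6} we deduce Theorem \ref{main} and compare it with the square grid.

\section{Preliminaries}\label{S2}

\subsection{Notation}

The expressions $X\lesssim Y$ and $X=O(Y)$ mean that $|X|\le CY$ for an absolute constant $C$. Logarithms are natural and $u_+=\max(u,0)$. Curves may be reducible, and we regard the empty set as a curve of degree $0$. We write $Z(G)$ for the zero set of a polynomial $G$, $m_q(G)$ for its multiplicity at a point $q$, and $\mathfrak m_q$ for the maximal ideal of $q$.

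\subsection{Algebraic preliminaries}

In this subsection $\K$ is an algebraically closed field of characteristic zero and $t,y$ are coordinates on $\K^2$. Let $o\in\PP^2$ be the point at infinity of the lines on which $t$ is constant. If $G\ne0$ has degree at most $d$, then its homogenisation of degree $d$ has multiplicity $d-\deg_y(G)$ at $o$.

\begin{lema}\label{Bezout}
Let $P\subseteq\K^2$ be finite and let $G\in\K[t,y]$ be irreducible of degree $d$. Then
\begin{equation}\label{genus}
\sum_{q\in P}m_q(G)(m_q(G)-1)\le d^2.
\end{equation}
If $G_1$ has degree at most $d$ and is not divisible by $G$, then
\begin{equation}\label{bez}
\sum_{q\in P}m_q(G)\,m_q(G_1)\le d\,(\deg_y(G)+\deg_y(G_1)).
\end{equation}
\end{lema}

\begin{proof}
The first bound follows from the genus formula. For the second, put $v=\deg_y(G)$ and $v_1=\deg_y(G_1)$. The homogenisations of degree $d$ of $G$ and $G_1$ are coprime, and they meet at $o$ with multiplicity at least $(d-v)(d-v_1)$. By B\'ezout's theorem the sum is at most $d^2-(d-v)(d-v_1)\le d(v+v_1)$.
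\end{proof}

For integers $E,A\ge0$, write
$$W(E,A)=\{G\in\K[t,y]:\deg(G)\le E+A,\ \deg_y(G)\le E\}.$$
This space is spanned by the products $t^\beta g$ with $0\le\beta\le A$ and $\deg(g)\le E$. For a finite set $P\subseteq\K^2$ and an integer $h\ge1$, write
$$\Ac_h(P)=\K[t,y]\Big/\bigcap_{q\in P}\mathfrak m_q^h.$$
This algebra has dimension $|P|h(h+1)/2$.

\begin{lema}\label{Nakai}
Let $P\subseteq\K^2$ be finite and let $a,e$ be positive rational numbers with $|P|\le2ae$. Suppose that
$$\sum_{q\in P}m_q(G)<e\deg(G)+a\deg_y(G)$$
for every irreducible $G\in\K[t,y]$. Then there are arbitrarily large $h$ such that $eh$ and $ah$ are integers and $W(eh,ah)$ maps onto $\Ac_h(P)$.
\end{lema}

\begin{proof}
Let $S$ be the blow-up of $\PP^2$ at $P\cup\{o\}$, with exceptional curves $E_q$ and $E_o$, and let $H$ be the pull-back of a line. Consider the rational divisor
$$D=(a+e)H-aE_o-\sum_{q\in P}E_q.$$
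We have $D^2=e^2+2ae-|P|>0$. Its degrees on $E_q$, on $E_o$ and on the strict transform of the line at infinity are $1$, $a$ and $e$ respectively. Every other irreducible curve on $S$ is the strict transform of some $Z(G)$, on which $D$ has degree
$$e\deg(G)+a\deg_y(G)-\sum_{q\in P}m_q(G)>0.$$
So $D$ is ample by the Nakai--Moishezon criterion \cite[Theorem V.1.10]{Ha}. By Serre's vanishing theorem \cite[Proposition III.5.3]{Ha}, we have $H^1(S,\mathcal O(hD))=0$ for all large multiples $h$ of a common denominator of $a$ and $e$.

This group equals $H^1(\PP^2,\mathcal J(ah+eh))$, where $\mathcal J$ is the ideal sheaf of the scheme consisting of $o$ with multiplicity $ah$ and the points of $P$ with multiplicity $h$. That scheme therefore imposes independent conditions on forms of degree $ah+eh$. The forms vanishing to order $ah$ at $o$ correspond to $W(eh,ah)$, and the result follows.
\end{proof}

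\subsection{Estimates on rich lines}

For the error terms we need \eqref{ST} over $\C$ with an unspecified constant \cite{Le,To,Za}, in the following form.

\begin{lema}\label{rich}
Let $P$ be a set of $n$ points in $\C^2$ and let $1\le r\le\sqrt n$. Then
$$\sum_{k(\ell)>r}k(\ell)\lesssim\frac{n^2}{r^2}\qquad\text{and}\qquad\sum_{r<k(\ell)\le\sqrt n}k(\ell)^2\lesssim\frac{n^2}{r}.$$
\end{lema}

\begin{proof}
If $r=O(1)$, the first bound follows by counting pairs of points. Otherwise, let $m$ be the number of lines with $k(\ell)>r$. By \eqref{ST} we have $rm\lesssim(mn)^{2/3}+n$, so $m\lesssim n^2/r^3+n/r\lesssim n^2/r^3$. Inserting this in \eqref{ST} gives the first bound. The second follows from the first by a dyadic decomposition.
\end{proof}

\section{Interpolation in a generic direction}\label{S3}

In this section and the next, $P$, $a$ and $e$ satisfy the hypotheses of Proposition \ref{key}, and $n=|P|\ge1$. Let $\sigma$ be an indeterminate and let $\K$ be an algebraic closure of $\C(\sigma)$. We write $x,y$ for the coordinates of $\C^2$ and put
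$$t=x+\sigma y,$$
so that $\K[x,y]=\K[t,y]$. The symbol $\deg_y$ always refers to the coordinates $t,y$. Distinct points of $P$ have distinct values of $t$.

\begin{lema}\label{nef}
Every irreducible $G\in\K[t,y]$ satisfies
$$\sum_{q\in P}m_q(G)\le e\deg(G)+a\deg_y(G).$$
\end{lema}

\begin{proof}
Write $d=\deg(G)$, $v=\deg_y(G)$, $m_q=m_q(G)$ and $\mu=\sum_{q\in P}m_q$. Suppose that $\mu>ed+av$. Then $\mu^2>4aedv$, so the Cauchy--Schwarz inequality and the bound $n\le2a(e-1)$ give
\begin{equation}\label{CS}
\sum_{q\in P}m_q^2>\frac{2e}{e-1}\,dv\ge2dv.
\end{equation}

Consider the space of polynomials $G_1$ with $\deg(G_1)\le d$, $\deg_y(G_1)\le v$ and $m_q(G_1)\ge m_q$ for all $q\in P$. By \eqref{bez} and \eqref{CS}, it is spanned by $G$. It is also defined by linear equations over $\C(\sigma)$. After scaling, we may therefore assume that $G\in\C(\sigma)[x,y]$ and that one of its coefficients, as a polynomial in $x$ and $y$, equals $1$.

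Let $G'$ be obtained by differentiating these coefficients with respect to $\sigma$. Clearly $\deg(G')\le d$. The $(x,y)$-coordinates of the points of $P$ do not depend on $\sigma$, so $m_q(G')\ge m_q$ for all $q\in P$. If we write $G=F(x+\sigma y,y)$ with $F\in\C(\sigma)[t,y]$, then
$$G'=\frac{\partial F}{\partial\sigma}+y\frac{\partial F}{\partial t},$$
and hence $\deg_y(G')\le v+1$.

Assume first that $G'\ne0$. By our normalisation $G'$ is not a scalar multiple of $G$, so it is not divisible by $G$. Then \eqref{bez} gives
$$\sum_{q\in P}m_q^2\le d(2v+1).$$
Comparing with \eqref{CS} we get $(2v+1)(e-1)>2ve$, that is, $2v+1<e$. Since the $m_q$ are integers, it follows that $\mu\le\sum_q m_q^2<ed$, which is a contradiction.

Assume now that $G'=0$, so that $G\in\C[x,y]$. The homogeneous part of $G$ of degree $d$ does not vanish at $(-\sigma,1)$, so $v=d$. Our supposition thus reads $\mu>(a+e)d$. We have $j-1\le j(j-1)/2$ for every integer $j\ge1$, so \eqref{genus} and the hypotheses on $P$ give
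\begin{equation}\label{fixed}
\mu\le|P\cap Z(G)|+\frac{d^2}2\le\min(ad,2ae)+\frac{d^2}{2}.
\end{equation}
If $d\le2e$, this is at most $(a+e)d$. If $2e<d\le2a$, it is at most
$$2ae+\frac{d^2}2=(a+e)d+\frac{(d-2a)(d-2e)}2\le(a+e)d.$$
So we must have $d>\max(2a,2e)$. But then \eqref{fixed} gives $\mu\le d^2$, and \eqref{genus} gives $\sum_qm_q^2\le2d^2=2dv$. This contradicts \eqref{CS}.
\end{proof}

Combining this with Lemma \ref{Nakai}, we obtain the interpolation result we need.

\begin{coro}\label{interp}
Let $a'>a$ and $e'>e$ be rational. Then there are arbitrarily large $h$ such that $e'h$ and $a'h$ are integers and $W(e'h,a'h)$ maps onto $\Ac_h(P)$.
\end{coro}

\section{A module on the dual plane}\label{S4}

Fix positive integers $h$, $E$ and $A$ such that $W(E,A)$ maps onto $\Ac=\Ac_h(P)$. Let $\Pi$ be the space of polynomials in $t,y$ of degree at most $E$.

We introduce a new variable $s$ and put $b=y-st$. One should think of $s$ and $b$ as the slope and the intercept of a line through $(t,y)$. Then $\Ac[s]$ is a module over the polynomial ring $\K[s,b]$. We define $\Qc$ to be the quotient of $\Ac[s]$ by the $\K[s,b]$-submodule generated by the image of $\Pi$. All dimensions below are over $\K$.

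\subsection{The total length}

\begin{lema}\label{total}
We have $\dim\Qc\le\frac12A\dim\Ac$.
\end{lema}

\begin{proof}
For $j\ge0$, let $W_j$ be the image of $W(E,j)$ in $\Ac$, and put $W_{-1}=0$. Filter $\Ac[s]$ by the degree in $s$ and give $\Qc$ the induced filtration. If $g\in\Pi$ and $0\le\beta\le j$, then $s^{j-\beta}b^\beta g$ has degree at most $j$ in $s$, and its coefficient of $s^j$ is $(-t)^\beta g$. These coefficients span $W_j$. Hence the $j$-th graded piece of $\Qc$ is a quotient of $\Ac/W_j$, which vanishes for $j\ge A$.

For $j\ge0$ we have $W_{j+1}=W_j+tW_j$. Multiplication by $t$ therefore maps $W_j/W_{j-1}$ onto $W_{j+1}/W_j$, so the sequence $(\dim W_j)_{j\ge-1}$ is concave. As $W_{-1}=0$ and $W_A=\Ac$, we get $\dim W_j\ge\frac{j+1}{A+1}\dim\Ac$ for $0\le j\le A$. It follows that
$$\dim\Qc\le\sum_{j=0}^A\left(1-\frac{j+1}{A+1}\right)\dim\Ac=\frac A2\dim\Ac.\qedhere$$
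\end{proof}

\subsection{The contribution of a line}

Since $t$ separates the points of $P$, every line $\ell$ with $k(\ell)\ge2$ has an equation $y=s_\ell t+b_\ell$.

\begin{lema}\label{local}
Let $\ell$ be a line with $k=k(\ell)\ge2$. Then $\Qc$ has a quotient module $\Qc_\ell$ that is annihilated by a power of the ideal $(s-s_\ell,b-b_\ell)$ and satisfies
$$\dim\Qc_\ell\ge\frac12\sum_{i=1}^h(ik-E-1)_+^2.$$
\end{lema}

\begin{proof}
Replacing $y$, $s$ and $b$ by $y-s_\ell t-b_\ell$, $s-s_\ell$ and $b-b_\ell$ preserves both $\Pi$ and the relation $b=y-st$. We may thus assume that $\ell$ is the line $y=0$.

Let $f\in\K[t]$ be the monic polynomial of degree $k$ whose roots are the $t$-coordinates of the points of $P\cap\ell$. Then $\Ac$ maps onto
$$\Ac_h(P\cap\ell)=\K[t,y]/(f,y)^h=\bigoplus_{i=1}^hy^{h-i}\,\K[t]/(f^i).$$
Let $\Qc_\ell$ be the quotient of $\Ac_h(P\cap\ell)[s]$ by the $\K[s,b]$-submodule generated by the image of $\Pi$. It is a quotient of $\Qc$, so it is finite-dimensional by Lemma \ref{total}.

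Give $t$ degree $0$ and give $y$ and $s$ degree $1$. Then $b$ is homogeneous of degree $1$, and both $\Pi$ and $(f,y)^h$ are graded. So $\Qc_\ell$ is a finite-dimensional graded $\K[s,b]$-module, and it is therefore annihilated by a power of $(s,b)$.

Since $b=y-st$, every element of $\K[s,b]\cdot\Pi$ is a linear combination of monomials $y^\gamma s^jt^\beta$ with $\beta\le E+j$. Taking the coefficient of each $y^{h-i}s^j$, we obtain a surjective linear map
$$\Qc_\ell\longrightarrow\bigoplus_{i=1}^h\bigoplus_{j\ge0}\K[t]\big/\big((f^i)+\K[t]_{\le E+j}\big).$$
The summand indexed by $(i,j)$ has dimension $(ik-E-1-j)_+$. The result follows because $\sum_{j\ge0}(u-j)_+\ge u_+^2/2$ for every integer $u$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Distinct lines give distinct maximal ideals of $\K[s,b]$. By the Chinese remainder theorem, $\Qc$ maps onto the direct sum of the modules $\Qc_\ell$. Lemmas \ref{total} and \ref{local} then give
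\begin{equation}\label{finite}
\sum_{k(\ell)\ge2}\ \sum_{i=1}^h(ik(\ell)-E-1)_+^2\le A\,n\,\frac{h(h+1)}2.
\end{equation}

Let $a'>a$ and $e'>e$ be rational. By Corollary \ref{interp}, we may apply \eqref{finite} with $E=e'h$ and $A=a'h$ for arbitrarily large $h$. Divide by $h^3$ and let $h$ tend to infinity. Since
$$\int_0^1(uk-e')_+^2\,du=\frac{(k-e')_+^3}{3k},$$
we obtain
$$\sum_{k(\ell)\ge2}\frac{(k(\ell)-e')_+^3}{3k(\ell)}\le\frac{a'n}2.$$
Letting $a'\to a$ and $e'\to e$ completes the proof. \qed

\section{Proof of Theorem \ref{moment}}\label{S5}

We now let $P$ be an arbitrary set of $n$ points in $\C^2$. The following lemma removes the concentrated part of $P$ at every scale and bounds the total degree that is needed.

\begin{lema}\label{prune}
There is a non-increasing function $\delta:(0,\infty)\to\mathbb Z_{\ge0}$ with
$$\int_0^\infty\delta(a)\,da\le n$$
and with the following property. For every $a>0$ there is a curve $\Gamma_a$ of degree at most $\delta(a)$ such that $|(P\setminus\Gamma_a)\cap C|\le a\deg(C)$ for every curve $C$.
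\end{lema}

\begin{proof}
Let $\nu(d)$ be the largest number of points of $P$ on a curve of degree at most $d$, so that $\nu(0)=0$ and $\nu(d)=n$ for $d\ge n$. For $a\ge0$, put
$$\varphi(a)=\max_{d\ge0}\,(\nu(d)-ad),$$
and let $\delta(a)$ be the least $d$ attaining the maximum. The function $\varphi$ is convex and piecewise linear, with $\varphi'=-\delta$ away from its finitely many corners. In particular $\delta$ is non-increasing. Since $\varphi(0)=n$ and $\varphi\ge0$, the integral of $\delta$ is at most $n$.

Let $\Gamma_a$ be a curve of degree at most $\delta(a)$ containing $\nu(\delta(a))$ points of $P$. If a curve $C$ contained more than $a\deg(C)$ points of $P\setminus\Gamma_a$, then the curve $\Gamma_a\cup C$ would show that $d=\delta(a)+\deg(C)$ gives a larger value of $\nu(d)-ad$, which is impossible.
\end{proof}

The lines with $k(\ell)=2$ contribute $O(n^2)$ to the sum in Theorem \ref{moment}, so we may assume that $2\le K_0\le K_1$. Let $\Lc$ be the set of lines with $K_0<k(\ell)\le K_1$. For $e>1$, put
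$$a(e)=\frac n{2(e-1)},\qquad\delta_e=\delta(a(e)).$$
By a change of variables and Lemma \ref{prune},
\begin{equation}\label{budget}
\int_1^\infty\frac{\delta_e}{e^2}\,de\le\int_1^\infty\frac{\delta_e}{(e-1)^2}\,de=\frac2n\int_0^\infty\delta(a)\,da\le2.
\end{equation}

Fix $e\in[K_0,K_1]$ and write $\Gamma=\Gamma_{a(e)}$. The set $P\setminus\Gamma$ satisfies the hypotheses of Proposition \ref{key} with $a=a(e)$. By B\'ezout's theorem, a line $\ell$ not contained in $\Gamma$ has between $k(\ell)-\delta_e$ and $k(\ell)$ points in this set. Therefore
$$\sum_{\ell\in\Lc,\ \ell\not\subseteq\Gamma}\frac{(k(\ell)-e-\delta_e)_+^3}{k(\ell)}\le\frac{3n^2}{4(e-1)}.$$

Deleting $\delta_e$ from a summand increases it by at most $3\delta_ek(\ell)$ if $k(\ell)>e$, and leaves it unchanged otherwise. By Lemma \ref{rich}, the total increase is $O(\delta_en^2/e^2)$. There are at most $\delta_e$ lines contained in $\Gamma$, and each of those that lie in $\Lc$ satisfies
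$$\frac{(k(\ell)-e)_+^3}{k(\ell)}\le K_1^2\le n\le\frac{n^2}{e^2}.$$
We conclude that
\begin{equation}\label{scale}
\sum_{\ell\in\Lc}\frac{(k(\ell)-e)_+^3}{k(\ell)}\le\frac{3n^2}{4(e-1)}+O\left(\frac{\delta_en^2}{e^2}\right).
\end{equation}

We now integrate \eqref{scale} over $[K_0,K_1]$. By \eqref{budget}, and since $K_0\ge2$, the right-hand side integrates to at most
$$\frac34n^2\log\frac{K_1}{K_0}+O(n^2).$$
On the left-hand side, for $K_0<k\le K_1$ we have
$$\int_{K_0}^{K_1}\frac{(k-e)_+^3}k\,de=\frac{(k-K_0)^4}{4k}\ge\frac{k^3}4-K_0k^2.$$
Lemma \ref{rich} gives $K_0\sum_{\ell\in\Lc}k(\ell)^2\lesssim n^2$. Hence
$$\frac14\sum_{\ell\in\Lc}k(\ell)^3\le\frac34n^2\log\frac{K_1}{K_0}+O(n^2),$$
which is the desired estimate. \qed

\section{From moments to incidences}\label{S6}

\subsection{Proof of Theorem \ref{main}}

We use Hardy's inequality \cite[Theorem 326]{HLP} with exponent $3$. It states that every sequence of non-negative numbers $(k_i)_{i\ge1}$ satisfies
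\begin{equation}\label{Hardy}
\sum_{m\ge1}\left(\frac{k_1+\dots+k_m}m\right)^3\le\left(\frac32\right)^3\sum_{i\ge1}k_i^3.
\end{equation}

Put
$$\Lambda=\log\frac{m_1}{m_0},\qquad K_0=\left(\frac{n^2}{m_1}\right)^{1/3},\qquad K_1=\left(\frac{n^2}{m_0}\right)^{1/3}.$$
Then $1\le K_0\le K_1\le\sqrt n$ and $3\log(K_1/K_0)=\Lambda$. Let $k_1\ge k_2\ge\dots$ be the values of $k(\ell)$ on the lines with $K_0<k(\ell)\le K_1$, followed by zeros, and write $\kappa_m=(k_1+\dots+k_m)/m$. By Theorem \ref{moment} and \eqref{Hardy},
\begin{equation}\label{kappa}
\sum_{m\ge1}\kappa_m^3\le\left(\frac32\right)^3n^2(\Lambda+O(1)).
\end{equation}

By Lemma \ref{rich}, the lines with $k(\ell)>K_1$ produce $O(n^2/K_1^2)=O((m_0n)^{2/3})$ incidences in total. Therefore
$$\I(P,m)\le m\kappa_m+K_0m+O\big((m_0n)^{2/3}\big).$$
Multiply by $m^{-5/3}n^{-2/3}$ and sum over $m_0\le m\le m_1$. The last two terms contribute at most
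$$m_1^{-1/3}\sum_{m\le m_1}m^{-2/3}+O\Big(m_0^{2/3}\sum_{m\ge m_0}m^{-5/3}\Big)=O(1).$$
By H\"older's inequality and \eqref{kappa}, the first term contributes
$$n^{-2/3}\sum_{m=m_0}^{m_1}\frac{\kappa_m}{m^{2/3}}\le n^{-2/3}\Big(\sum_{m\ge1}\kappa_m^3\Big)^{1/3}\Big(\sum_{m=m_0}^{m_1}\frac1m\Big)^{2/3}\le\frac32\,\Lambda+O(1).$$
This proves the theorem. \qed

\subsection{The square grid}

The constant below is the one computed in \cite{BST}. We include a short argument to show that a single point set attains it throughout the range of $m$.

\begin{prop}\label{grid}
Let $P=\{1,\dots,N\}^2$ and $n=N^2$. If $m/\sqrt n\to\infty$ and $m/n^2\to0$, then
$$\I(P,m)=\left(\frac32\left(\frac6{\pi^2}\right)^{1/3}+o(1)\right)(mn)^{2/3}.$$
\end{prop}

\begin{proof}
For an integer $j\ge1$, put $g(j)=\sum_\ell(k(\ell)-j)_+$. We have $\I(P,m)\le jm+g(j)$, with equality when $j$ is the number of points on the $m$-th richest line. Hence
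$$\I(P,m)=\min_{j\ge1}\,(jm+g(j)).$$

The points of $P$ on a line are consecutive lattice points. So $g(j)$ counts the unordered pairs of points of $P$ whose difference is $j$ times a primitive vector. Primitive vectors have density $6/\pi^2$, so for $j=o(N)$ we have
$$g(j)=\frac12\sum_{\gcd(u,v)=1}(N-j|u|)_+(N-j|v|)_+=\left(\frac3{\pi^2}+o(1)\right)\frac{n^2}{j^2}.$$

The function $jm+3n^2/(\pi^2j^2)$ is minimised at $j_0=(6n^2/(\pi^2m))^{1/3}$, where it equals $\frac32j_0m$. Our hypotheses give $j_0\to\infty$ and $j_0=o(N)$. The values $j>2j_0$ are irrelevant, since then $jm>2j_0m$. It follows that $\I(P,m)=(\frac32+o(1))j_0m$.
\end{proof}

In particular, the constant $3/2$ in Theorem \ref{main} cannot be replaced by any number smaller than $\frac32\zeta(2)^{-1/3}$.

\end{document}
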